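\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\BB}{\mathbb{B}}
\def\P{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Local limits of Gaussian fields conditioned to persist]{Local limits of stationary Gaussian fields\\ conditioned to persist}
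\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local behaviour of a stationary Gaussian field on $\R^d$ or $\Z^d$ conditioned to be non-negative on a large ball. For a wide class of non-integrable covariances, including that of the membrane model, the conditioned field minus its mean converges to the unconditioned field around every point. This was conjectured by Feldheim, Feldheim and Muirhead. For power-law covariances we identify the mean in the bulk up to an additive $o(1)$. For an arbitrary spectral density with a singularity at the origin the convergence holds around most points, but it can fail at the centre of the ball, which answers two of their questions in the negative. For integrable covariances with positive integral there is no repulsion, and around most points the conditioned field converges to a non-negative ergodic field.
\end{abstract}
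\maketitle

\section{Introduction}

Let $X$ be $\R^d$ or $\Z^d$, and let $f$ be a centred stationary Gaussian field (SGF) on $X$ with continuous paths, covariance kernel $K$ and variance $m=K(0)>0$. We assume throughout that the spectral measure $\mu$ has a density $\rho$, so that $K=\F[\rho]$. Write $\tilde f_T$ for $f$ conditioned on the \emph{persistence} event $\{f\ge0\text{ on }B(T)\}$, where $B(T)$ is the closed Euclidean ball of radius $T$ in $X$, and put
\[ u_T(x)=\E[\tilde f_T(x)]. \]
This paper describes $\tilde f_T$ in a window of fixed size as $T\to\infty$.

The model case is the Gaussian free field (GFF) on $\Z^d$, $d\ge3$. Bolthausen, Deuschel and Zeitouni \cite{BDZ95} showed that the conditioning lifts this field to height $(1+o(1))\sqrt{4m\log T}$, an effect called \emph{entropic repulsion}. Deuschel and Giacomin \cite{DG99} then proved that locally nothing else happens:
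\begin{equation}\label{e:conj}
\tilde f_T-u_T\ \Rightarrow\ f .
\end{equation}
Chiarini and Pasqui \cite{CP25} extended this to the GFF with random conductances, and Fels, Hartung and Louidor \cite{FHL24} found the local limit for the GFF on a tree. These works rely on the Markov property and on the FKG inequality for the conditioned measure. The latter is already unavailable for the membrane model, for which the results of Sakagawa \cite{Sak03} and Kurt \cite{Kur07} concern the persistence probability and macroscopic averages.

For general SGFs, persistence is governed by the spectrum near the origin. Feldheim, Feldheim and Muirhead \cite{FFM26} recently treated fields with a spectral singularity of order $\alpha<d$. Under regularity assumptions they found the log-asymptotics of the persistence probability. They also showed that macroscopic averages of $\tilde f_T$ follow the profile $\ell_Th_T$, where
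\[ \ell_T=\sqrt{2m(d-\alpha)\log T} \]
and $h_T$ is the equilibrium potential of $B(T)$. They conjectured that \eqref{e:conj} holds far beyond the GFF. They asked whether $u_T/\ell_T-h_T\to0$ uniformly \cite[Question 4]{FFM26}, and whether \eqref{e:conj} holds for every spectral density that is singular at the origin \cite[Question 5]{FFM26}. In the \emph{neutral} regime $0<\rho(0)<\infty$, Feldheim, Feldheim and Mukherjee \cite{FFM25} proved that the persistence exponent exists for $d=1$, but the conditioned field is described in \cite{FFM26} as out of reach.

We develop one method for both regimes. It is based on log-concavity, and needs neither a Markov property nor positive association.

\smallskip
\textbf{Notation.} Integrals $dx$ and volumes $|\cdot|$ on $X$ refer to Lebesgue or counting measure, and $\BB(r)$ is the closed ball in $\R^d$. We use $\F[\sigma](\lambda)=\int e^{-2\pi i\langle\lambda,x\rangle}d\sigma(x)$, and $\|\sigma\|$ is the total mass. The arrow $\Rightarrow$ denotes convergence in law in $C(X)$, with the topology of locally uniform convergence. Constants $c,C>0$ may depend on $f$ and may change from line to line.

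\subsection{The local limit}
Our first result uses two conditions. The first is that there are $r_0>0$ and a non-increasing $k:[0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{e:tail}
k(2r)\ge c\,k(r)\ \text{ for } r\ge0,\qquad c\,k(|x|)\le K(x)\le C\,k(|x|)\ \text{ for } |x|\ge r_0 .
\end{equation}
There is no sign condition on $K$ inside $B(r_0)$. The second is that
\begin{equation}\label{e:lsc}
\rho\text{ has a lower semicontinuous version with values in }[0,\infty],
\end{equation}
which holds whenever $\rho$ is continuous almost everywhere. Set $I_T=\int_{B(T)}k(|x|)\,dx$.

\begin{theorem}[Local limit]\label{t:local}
Suppose that \eqref{e:tail} and \eqref{e:lsc} hold and that $K$ is not integrable. Then, as $T\to\infty$, $u_T\asymp\sqrt{\log I_T}$ uniformly on $B(T)$, and for every choice of points $x_T\in X$,
\begin{equation}\label{e:local}
(\tilde f_T-u_T)(x_T+\cdot)\ \Rightarrow\ f .
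\end{equation}
\end{theorem}

The points $x_T$ may lie on the boundary of the ball or outside it. The theorem includes marginal singularities such as $K(x)\asymp|x|^{-d}$, which are not covered by \cite{FFM26}.

\subsection{The repulsion profile for regularly varying fields}
For $\alpha\in(0,d)$ let $U^\sigma(x)=\int|x-y|^{-\alpha}d\sigma(y)$ be the Riesz potential of a measure $\sigma$. Let $\nu_\alpha$ be the equilibrium measure of $\BB(1)$, normalised so that $h_\alpha=U^{\nu_\alpha}$ equals $1$ on its support. The function $h_\alpha$ is continuous and vanishes at infinity. If $\alpha\ge d-2$ then $h_\alpha=1$ on $\BB(1)$. If $\alpha<d-2$ then $\nu_\alpha$ is uniform on the unit sphere and $h_\alpha>1$ in the open ball \cite{Lan72}.

\begin{theorem}[Pointwise entropic repulsion]\label{t:profile}
Suppose that $K(x)\sim k(|x|)$ as $x\to\infty$, where $k$ is regularly varying of index $-\alpha$ and $\alpha\in(0,d)$. Then
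\[ \sup_{x\in X}\Big|\frac{u_T(x)}{\ell_T}-h_\alpha(x/T)\Big|\to0 . \]
\end{theorem}

For these fields this is the convergence asked for in \cite[Question 4]{FFM26}, on the whole space, with $h_T$ replaced by its scaling limit. An error $o(\ell_T)$ may still be much larger than the fluctuations in \eqref{e:local}. For power laws we close this gap.

\begin{theorem}[The height up to $o(1)$]\label{t:height}
Suppose that $\rho\in L^p$ for some $p>1$ and that, for some $\alpha\in(0,d)$ and $\gamma>0$,
\[ K(x)=\gamma|x|^{-\alpha}\big(1+o((\log|x|)^{-1/2})\big)\quad\text{as }x\to\infty. \]
Then for every $\delta\in(0,1)$,
\[ \sup_{x\in B((1-\delta)T)}\big|u_T(x)-\ell_Th_\alpha(x/T)\big|\to0 . \]
\end{theorem}

Together with Theorem \ref{t:local} this gives an explicit centring.

\begin{corollary}\label{c:explicit}
Under \eqref{e:lsc} and the conditions of Theorem \ref{t:height}, $\ \tilde f_T-h_\alpha(0)\,\ell_T\Rightarrow f$.
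\end{corollary}

\subsection{General spectral singularities}
We say that a limit involving points $x_T$ holds \emph{at typical points} if there are sets $G_T\subset B(T)$ with $|G_T|/|B(T)|\to1$ such that it holds for every choice of $x_T\in G_T$. In this sense the conjecture is true with no regularity assumption.

\begin{theorem}[Typical points]\label{t:typical}
Suppose that $\delta^{-d}\mu[\BB(\delta)]\to\infty$ as $\delta\to0$. Then $u_T(x_T)\to\infty$ and \eqref{e:local} hold at typical points.
\end{theorem}

At a prescribed point, however, the spectrum near the origin does not determine the answer. Let $\rho_0(\lambda)=(1-\frac1d\sum_j\cos2\pi\lambda_j)^{-1}$ be the spectral density of the GFF, defined on $\T^d=\R^d/\Z^d$.

\begin{theorem}[Pinning at the centre]\label{t:counter}
For all sufficiently large $d$ there is a continuous even function $b$ on $\T^d$, which vanishes near the origin and has arbitrarily small supremum norm, such that the SGF on $\Z^d$ with spectral density $\rho_0+b$ satisfies
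\[ \liminf_{T\to\infty}u_T(0)=0 . \]
\end{theorem}

For this field $\tilde f_T(0)\to0$ in probability along a subsequence, so \eqref{e:conj} fails. So does $u_T/\ell_T-h_T\to0$, since $h_T(0)\ge1$. The density is asymptotic to $c|\lambda|^{-2}$ at the origin and bounded away from the origin, so the field satisfies the hypotheses of \cite[Theorem 2]{FFM26}. Hence Questions 4 and 5 of \cite{FFM26} have negative answers in the generality in which they are posed, and \eqref{e:tail} cannot be replaced in Theorem \ref{t:local} by a condition on $\rho$ near the origin.

\subsection{The neutral regime}
For $z\in\Z^d$ let $S_z=(z+[-\frac12,\frac12)^d)\cap X$. We consider kernels with
\begin{equation}\label{e:int}
\sum_{z\in\Z^d}\sup_{S_z}|K|<\infty\qquad\text{and}\qquad\int_XK(x)\,dx>0 .
\end{equation}
In this case $\rho$ is bounded and continuous, and $\rho(0)>0$.

\begin{theorem}[Local limit without repulsion]\label{t:neutral}
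Suppose that \eqref{e:int} holds. Then:
\begin{enumerate}
\item $\sup_{T}\sup_{x\in X}|u_T(x)|<\infty$.
\item There is a non-negative stationary ergodic field $f^+$ such that $\tilde f_T(x_T+\cdot)\Rightarrow f^+$ at typical points.
\item If $X=\Z^d$ and $\rho$ has no zeros, the convergence holds whenever $T-|x_T|\to\infty$.
\end{enumerate}
\end{theorem}

Since $f^+$ is bounded below, it is not a shift of $f$. Also $\Var[\tilde f_T(x)]\le m$ by Lemma \ref{l:pressure}, so the means converge in (3). Theorems \ref{t:local} and \ref{t:neutral} therefore give a dichotomy.

\begin{corollary}
Let $X=\Z^d$, and assume \eqref{e:tail}, \eqref{e:lsc} and $\inf\rho>0$. Then $\tilde f_T-u_T$ converges in law. The limit is $f$ if and only if $K$ is not summable.
\end{corollary}

\subsection{Applications}

\begin{example}[Polynomials of the Laplacian]
Let $q$ be a polynomial which is positive on $(0,2]$ and vanishes to order $j\ge1$ at $0$. Let $d>2j$ and $K=q(-\Delta)^{-1}$, where $\Delta$ is the normalised lattice Laplacian. Then $\rho=1/q(1/\rho_0)$ is smooth away from the origin. Near the origin it equals $c|\lambda|^{-2j}$ plus a remainder whose derivatives of order $n$ are $O(|\lambda|^{2-2j-n})$. A dyadic decomposition gives $K(x)=\gamma|x|^{2j-d}(1+O(|x|^{-2}))$, so Theorems \ref{t:local}--\ref{t:height} apply with $\alpha=d-2j$.

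For the membrane model ($q(r)=r^2$, $d\ge5$), the average of $|x-y|^{4-d}$ over unit vectors $y$ is $1-\frac{d-4}d|x|^2$ when $|x|\le1$. Hence, uniformly on $B((1-\delta)T)$,
\[ u_T(x)=\Big(\frac d4-\frac{d-4}4\,\frac{|x|^2}{T^2}\Big)\sqrt{8m\log T}+o(1),\qquad\text{and}\qquad\tilde f_T-\frac d4\sqrt{8m\log T}\ \Rightarrow\ f . \]
The height estimate for cubes in \cite[Theorem 1.2]{Kur07} is stated with a flat profile. That the profile on a ball is not flat was observed in \cite{FFM26}.
\end{example}

\begin{example}[Fields without a Markov property]
For fractional Gaussian noise with unit variance and Hurst index $\mathsf H\in(\frac12,1)$, Corollary \ref{c:explicit} gives $\tilde f_T-\sqrt{(4\mathsf H-2)\log T}\Rightarrow f$.

The kernels $K(x)=(1+|x|^2)^{-\alpha/2}$ on $\R^d$ show all three behaviours. If $\alpha<d$, Corollary \ref{c:explicit} applies. If $\alpha=d$, then \eqref{e:local} holds with $u_T\asymp\sqrt{\log\log T}$ on $B(T)$. If $\alpha>d$, Theorem \ref{t:neutral} applies, as it does to the Bargmann--Fock kernel $e^{-|x|^2/2}$.
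\end{example}

\subsection{Heuristics and outline of the proof}
The function $a\mapsto-\log\P[f+a\ge0\text{ on }B(T)]$ is convex and decreasing. Its gradient at $a=0$ is therefore minus a positive measure $\nu$, which we call the \emph{pressure} of the wall. It has three properties.
\begin{itemize}
\item The mean is its potential: $u_T=K*\nu$. In finite dimensions this is the classical formula for the mean of a truncated normal vector \cite{Tal61}.
\item Where $u_T\ge s$, the pressure per unit volume is at most about $e^{-s^2/2m}$.
\item Where the pressure is small, a Gaussian coordinate of the field can be resampled without meeting the wall. The field is then locally unconditioned, and in particular its mean must be large.
\end{itemize}
These say that $(u_T,\nu)$ approximately solves an obstacle problem for the kernel $K$. Pointwise questions about $\tilde f_T$ thus become questions about potentials of positive measures, and positivity of $\nu$ takes over the role of the FKG inequality.

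In the neutral regime we realise $\nu$ as the mean local time of a reflected Ornstein--Uhlenbeck process, and compare two domains by driving them with the same noise. This use of dynamics follows Funaki and Spohn \cite{FS97}. Positivity of the local time is what allows us to treat smooth fields, for which $K^{-1}$ is unbounded.

Theorem \ref{t:counter} comes from the jump of $\nu$ across the sphere, which makes $\F[\nu]$ large at frequencies of order one. A tiny change in $\rho$ at these frequencies can focus the contributions of the whole sphere at the centre. The same mechanism causes the Pinsky phenomenon for spherical Fourier sums \cite{Pin94}.

\subsection{Further remarks and open problems}
Li and Shi \cite{LS26} recently obtained sharp persistence asymptotics for the GFF above levels close to $-\ell_T$. Their work suggests that the error in Theorem \ref{t:height} is of order $\log\log T/\sqrt{\log T}$. We do not prove a rate. We also leave the following open.

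\begin{question}
Does Theorem \ref{t:neutral}(3) hold under \eqref{e:int} alone, and in particular on $\R^d$?
\end{question}

\begin{question}
In which dimensions can \eqref{e:conj} fail under the hypothesis of Theorem \ref{t:typical}?
\end{question}

\subsection{Outline of the paper}
Section \ref{s:prelim} introduces the pressure. Theorems \ref{t:local} and \ref{t:typical} are proved in Section \ref{s:local}, Theorems \ref{t:profile} and \ref{t:height} in Section \ref{s:profile}, Theorem \ref{t:neutral} in Section \ref{s:neutral}, and Theorem \ref{t:counter} in Section \ref{s:counter}.

\section{Preliminary results}\label{s:prelim}

By scaling we take $m=1$ until Section \ref{s:counter}. The reproducing kernel Hilbert space $H$ consists of the real functions $\F[\varphi\rho]$, with norm $\|\varphi\|_{L^2(\mu)}$. We write $g_x=g(\cdot-x)$. Let $W:H\to L^2(\P)$ be the linear isometry with $W(K_x)=f(x)$. The energy of a finite signed measure is
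\[ \En[\sigma]=\iint K(x-y)\,d\sigma(x)d\sigma(y)=\int|\F[\sigma]|^2\rho\,d\lambda . \]

For compact $D\subset X$ let $A_D=\{f\ge0\text{ on }D\}$, let $Q_D=\P[\,\cdot\mid A_D]$, and let $u_D$ be the mean of $f$ under $Q_D$. Put $\theta_T=-\log\P[A_{B(T)}]$. In each of our theorems the origin is in the support of $\mu$, and the function $h=2\F[\id_{\BB(1/8T)}\rho]/\mu[\BB(1/8T)]$ satisfies
\begin{equation}\label{e:cap}
h\ge1\text{ on }B(T),\qquad\|h\|_H^2=4/\mu[\BB(1/8T)] .
\end{equation}
By the Cameron--Martin theorem, $\P[f\ge t\text{ on }D]>0$ for all $t$ and $D$.

\subsection{Gaussian inequalities}
Let $\xi$ be a standard Gaussian vector, and let $\tilde\xi$ be $\xi$ conditioned to lie in a convex set of probability $e^{-\theta}$. We use the following results.
\begin{itemize}
\item (Harg\'e \cite{Har04}) $\E F(\tilde\xi-\E\tilde\xi)\le\E F(\xi)$ for convex $F$.
\item (Brascamp--Lieb \cite{BL76}) $\Var F(\tilde\xi)\le\E|\nabla F(\tilde\xi)|^2$ for smooth $F$.
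\item (Talagrand \cite{Tal96}) There is a coupling with $\E|\tilde\xi-\xi|^2\le2\theta$. This also holds for infinite sequences.
\item (Royen \cite{Roy14}) Symmetric convex events for $\xi$ are positively correlated.
\end{itemize}
The finite-dimensional statements extend to $Q_D$ by approximation. Indeed, if finite sets $D_n$ increase to a dense subset of $D$, then $dQ_{D_n}/d\P\to dQ_D/d\P$ boundedly and almost surely.

Let $S_z^*=(z+[-1,1]^d)\cap X$.

\begin{lemma}[Domination]\label{l:dom}
The laws of $(f-u_D)(x+\cdot)$ under $Q_D$, over all $D$ and $x$, form a tight family. For every $\eps>0$ there is $s_\eps>0$ such that, for all $D$, $z$ and $s\ge s_\eps$,
\[ -\log Q_D\Big[\sup_{S_z^*}|f-u_D|\le s\Big]\le e^{-(s-\eps)^2/2}. \]
\end{lemma}

\begin{proof}
The modulus of continuity on a compact set and the absolute value at a point are convex functionals. Tightness thus follows from Harg\'e's inequality and the stationarity of $f$.

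Cover $S_0^*$ by $N=N(\eps)$ sets, on each of which the expected supremum of $f$ is at most $\eps/2$. Gaussian concentration gives $\E\exp(t\sup_{S_z^*}|f|)\le2Ne^{t\eps/2+t^2/2}$ for $t\ge0$. By Harg\'e's inequality the same bound holds for $f-u_D$ under $Q_D$. Hence $Q_D[\sup_{S_z^*}|f-u_D|>s]\le2Ne^{-(s-\eps/2)^2/2}$ for $s\ge\eps/2$, which implies the claim for large $s$.
\end{proof}

\begin{lemma}[Cost of persistence]\label{l:cost}
If $h\in H$ and $h\ge1$ on $B(T)$, with $T\ge1$, then for $s\ge s_1$,
\[ \theta_T\le\tfrac12s^2\|h\|_H^2+CT^de^{-(s-1)^2/2}. \]
\end{lemma}

\begin{proof}
Persistence holds if $|f-sh|\le s$ on $B(T)$. By the Cameron--Martin formula and symmetry, this has probability at least $e^{-s^2\|h\|_H^2/2}\,\P[\sup_{B(T)}|f|\le s]$. Now apply Royen's inequality over the cubes $S_z^*$, and Lemma \ref{l:dom} with $D=\emptyset$.
\end{proof}

We compare laws on $C(X)$ using the metric
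\[ \dist(P_1,P_2)=\inf\E\int_X\min\{1,|f_1(x)-f_2(x)|\}\,e^{-|x|}dx, \]
where the infimum is over couplings. This metric is jointly convex, and weak convergence implies convergence in $\dist$. By compactness, the two notions agree on tight families.

\begin{lemma}[Transport]\label{l:transport}
Let $M>0$ and $\tau=\mu[\{\rho>M\}]$. There is a coupling in which $\tilde f_T-u_T-f=Y+R$, where for all $x\in X$ and $s>0$,
\[ \E\int_XY^2\,dx\le2M\theta_T,\qquad\P[|R(x)|>2s]\le4e^{-s^2/2\tau}. \]
Consequently, for all $s,t>0$,
\begin{equation}\label{e:low}
\big|\{x\in B(T):u_T(x)\le t\}\big|\cdot\Big(\P[f(0)>t+3s]-4e^{-s^2/2\tau}\Big)\le\frac{2M\theta_T}{s^2}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Talagrand's inequality to the coordinates of $W$ in an orthonormal basis of $H$. This couples $W$ with its conditioned version $\widetilde W$ so that $\widetilde W(g)=W(g)+\langle Z,g\rangle_H$, where $\E\|Z\|_H^2\le2\theta_T$. Split $K=K'+K''$ with $K'=\F[\rho\id_{\rho\le M}]$, so that $\|K''\|_H^2=\tau$. Set
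\[ Y(x)=\langle Z-\E Z,K'_x\rangle_H,\qquad R(x)=\big(\widetilde W(K''_x)-\E\widetilde W(K''_x)\big)-W(K''_x). \]
If $Z-\E Z=\F[\varphi\rho]$ then $Y=\F[\varphi\rho\id_{\rho\le M}]$, so $\int Y^2\le M\|Z-\E Z\|_H^2$ by Plancherel's theorem. Both terms of $R(x)$ are sub-Gaussian with variance parameter $\tau$, the first by Harg\'e's inequality.

For \eqref{e:low}, let $x\in B(T)$ have $u_T(x)\le t$. As $\tilde f_T(x)\ge0$, the event $f(x)<-t-3s$ forces $Y(x)>s$ or $R(x)>2s$. Apply Markov's inequality to $Y(x)^2$ and integrate over such $x$.
\end{proof}

\subsection{The pressure}
In this subsection $D$ is a fixed compact set, which we omit from the notation.

\begin{lemma}[Existence of the pressure]\label{l:pressure}
There is a finite positive measure $\nu=\nu_D$ on $D$ such that
\begin{equation}\label{e:sub}
\P[f+a\ge0\text{ on }D]\le\P[A]\exp\Big(\int a\,d\nu\Big)\qquad\text{for all }a\in C(D).
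\end{equation}
For $g\in H$, the variable $W(g)$ has mean $\int g\,d\nu$ and variance at most $\|g\|_H^2$ under $Q$. In particular $u=K*\nu$ on $X$.
\end{lemma}

\begin{proof}
The function $\Psi(a)=-\log\P[f+a\ge0\text{ on }D]$ is finite and non-increasing on $C(D)$. It is convex because Gaussian measures are log-concave. By monotonicity it is bounded on bounded sets, so it is continuous and has a subgradient $-\nu$ at $0$, where $\nu$ is a signed measure. This is \eqref{e:sub}. For $a\ge0$ the left side of \eqref{e:sub} is at least $\P[A]$, so $\nu\ge0$.

Taking $a=tg$ and using the Cameron--Martin formula gives
\[ \E_Qe^{tW(g)}\le\exp\Big(t\int g\,d\nu+\tfrac12t^2\|g\|_H^2\Big),\qquad t\in\R. \]
Expanding at $t=0$ gives the mean and the variance bound. Finally take $g=K_x$.
\end{proof}

\begin{lemma}[A high mean gives small pressure]\label{l:comp}
For $\eps>0$, $s\ge s_\eps$ and $z\in\Z^d$,
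\begin{equation}\label{e:comp}
\int_{S_z}(u-s)_+\,d\nu\le e^{-(s-\eps)^2/2}.
\end{equation}
If $X=\Z^d$, then also $u(x)\nu(x)\le1$ for all $x\in D$.
\end{lemma}

\begin{proof}
Let $\chi:X\to[0,1]$ be continuous, equal to $1$ on $S_z$ and supported in $S_z^*$. By \eqref{e:sub} with $a=-\chi(u-s)_+$,
\[ \int\chi(u-s)_+\,d\nu\le-\log Q[f\ge\chi(u-s)_+\text{ on }D]. \]
Since $f\ge0$ on $D$ under $Q$, the event on the right holds whenever $|f-u|\le s$ on $S_z^*$. Lemma \ref{l:dom} gives \eqref{e:comp}. On the lattice, $a=-t\id_{\{x\}}$ gives $Q[f(x)\ge t]\le e^{-t\nu(x)}$, and we integrate over $t>0$.
\end{proof}

The converse uses an exchangeable pair, as in Stein's method.

\begin{lemma}[Resampling]\label{l:resample}
Let $g\in H$ with $\|g\|_H=1$, and put $p=\int|g|\,d\nu$.
\begin{enumerate}
\item For every $t>0$, the law of $W(g)$ under $Q$ is within $e^{tp}-1+(2+p^2)/t^2$ of the standard normal law in total variation.
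\item If $y\in D$ and $g(y)>0$, then with an absolute constant $c>0$,
\[ p\ge c\exp\Big(-\frac12\Big(\frac{u(y)+2}{g(y)}+5\Big)^2\Big). \]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\xi=W(g)$, let $\xi'$ be an independent standard normal variable, and set $f'=f+(\xi'-\xi)g$. Since $f-\xi g$ is independent of $\xi$, the pairs $(f,\xi)$ and $(f',\xi')$ are exchangeable under $\P$. Let $A'=\{f'\ge0\text{ on }D\}$. On $A\cap\{|\xi-\xi'|\le t\}$ we have $f'+t|g|\ge0$ on $D$, and this last event contains $A'$. So \eqref{e:sub} gives
\begin{equation}\label{e:resample}
\P\big[(A')^c,\ |\xi-\xi'|\le t\ \big|\ A\big]\le\frac{\P[f'+t|g|\ge0\text{ on }D]-\P[A']}{\P[A]}\le e^{tp}-1 .
\end{equation}

(1) For a Borel set $E$, exchangeability gives $\P[A,A',\xi\in E]=\P[A,A',\xi'\in E]$. Hence $|Q[\xi\in E]-\P[\xi'\in E]|\le\P[(A')^c\mid A]$. We conclude by \eqref{e:resample} and Chebyshev's inequality, as $\E[(\xi-\xi')^2\mid A]\le2+p^2$.

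(2) We may assume $p\le1$. By Chebyshev's inequality, with $Q$-probability at least $1/2$ we have both $|\xi|\le3$ and $f(y)\le u(y)+2$. Put $r=(u(y)+2)/g(y)+3$. If moreover $\xi'\in(-r-1,-r)$, then $f'(y)<0$ and $|\xi-\xi'|\le r+4$. So \eqref{e:resample} gives $e^{(r+4)p}-1\ge ce^{-(r+1)^2/2}$, and hence $p\ge ce^{-(r+2)^2/2}$.
\end{proof}

\subsection{A uniform bound on the pressure}
A \emph{cut-off at scale} $L\ge2\sqrt d$ is a translate, by a point of $\Z^d$, of $w(x)=\min\{1,(2-|x|/L)_+\}$. Symmetrising in $x$ and $y$ gives, for a finite signed measure $\sigma$,
\begin{equation}\label{e:ims}
\int w^2(K*\sigma)\,d\sigma=\En[w\sigma]+\frac12\iint(w(x)-w(y))^2K(x-y)\,d\sigma(x)d\sigma(y).
\end{equation}
Let $\osc_w(z,z')$ be the supremum of $|w(x)-w(y)|$ over $S_z\times S_{z'}$. For a bounded sequence $n=(n_z)_{z\in\Z^d}$ of non-negative numbers, put $N_L(n)=\sup_z\sum_{|z'-z|\le L/2}n_{z'}^2$. If $\kappa\ge0$ is summable on $\Z^d$, then
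\begin{equation}\label{e:comm}
\sum_{z,z'}\kappa(z-z')\osc_w(z,z')\,n_zn_{z'}\le\omega(L)N_L(n),
\end{equation}
where $\omega(L)=C_d\sum_v\kappa(v)\min\{1,(|v|+\sqrt d)/L\}$ tends to $0$ as $L\to\infty$. Indeed, for fixed $v=z-z'$ the oscillation is at most this minimum, and it vanishes unless $z$ or $z'$ is within $3L$ of the centre of $w$. The Cauchy--Schwarz inequality then gives \eqref{e:comm}. The way we use $N_L$ is borrowed from Sj\"ostrand's proof of Wiener's lemma \cite{Sjo95}.

\begin{lemma}[Local mass]\label{l:mass}
Suppose either that \eqref{e:tail} holds and $K$ is not integrable, or that \eqref{e:int} holds. Then $\nu_D(S_z)\le C$ for all compact $D$ and all $z$.
\end{lemma}

\begin{proof}
We first show that, for finite positive measures $\sigma$,
\begin{equation}\label{e:coercive}
\En[\sigma]\ge c\sum_z\sigma(S_z)^2 .
\end{equation}
It suffices to find a continuous kernel $K^\flat=\F[\rho^\flat]\ge0$, positive on $S_0^*$, with $\rho^\flat\le\rho$. Under \eqref{e:int}, take $\rho^\flat=c\,\psi*\psi$, where $\psi\ge0$ is a smooth even bump with small support. In the other case take $K^\flat=K*\eta$, where $\eta$ is the probability density proportional to $e^{-|x|/R}$. Then $\rho^\flat=\rho\F[\eta]\le\rho$, and
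\[ K^\flat(x)\ge\eta(x)\Big(\int K_+(y)e^{-|y|/R}dy-e^{r_0/R}\int K_-(y)\,dy\Big), \]
which is positive for large $R$ because $\int K_+=\infty$.

Let $n_z=\nu(S_z)$ and $N=N_L(n)$, which is finite. By \eqref{e:comp}, $\int_{S_z}u\,d\nu\le s_1n_z+1$. In both cases $\kappa(v)=\sup_{x\in S_v,y\in S_0}K_-(x-y)$ is summable. As $\nu\ge0$, we may discard the contribution of $K_+$ to the last term of \eqref{e:ims}. With \eqref{e:comm} and \eqref{e:coercive}, every cut-off at scale $L$ therefore satisfies
\[ c\sum_z\big((w\nu)(S_z)\big)^2\le\En[w\nu]\le C(L^{d/2}\sqrt N+L^d)+\omega(L)N . \]
The supremum of the left side over cut-offs is at least $cN$. Fixing $L$ with $\omega(L)\le c/2$ gives $N\le CL^d$.
\end{proof}

\section{The local limit in the singular regime}\label{s:local}

In this section and the next, $D=B(T)$ with $T$ large, and $u=u_T$, $\nu=\nu_{B(T)}$.

\subsection{Proof of Theorem \ref{t:typical}}
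Apply Lemma \ref{l:cost} with the function in \eqref{e:cap}, and let $T\to\infty$ and then $s\to\infty$. This gives $\theta_T=o(T^d)$. Note that $\tau\to0$ as $M\to\infty$ in Lemma \ref{l:transport}. For fixed $t$, \eqref{e:low} with $s=1$ and large fixed $M$ shows that $u\le t$ on only $o(T^d)$ of the volume of $B(T)$.

Let $P$ be the law of $f$, and $P_{T,x}$ that of $(\tilde f_T-u)(x+\cdot)$. The coupling of Lemma \ref{l:transport} gives
\[ \frac1{|B(T)|}\int_{B(T)}\dist(P_{T,x},P)\,dx\le C\sqrt{M\theta_T/T^d}+C\sqrt\tau . \]
Letting $T\to\infty$ and then $M\to\infty$ shows that the left side tends to $0$. So if $t_T\to\infty$ slowly enough, the sets $G_T=\{x\in B(T):u(x)\ge t_T,\ \dist(P_{T,x},P)\le1/t_T\}$ have relative volume tending to $1$. The theorem follows from the tightness in Lemma \ref{l:dom}. \qed

\subsection{A weak maximum principle}
For the rest of this section assume \eqref{e:tail} and $I_T\to\infty$, and write $k(x)=k(|x|)$. Since $k$ is bounded and doubling, $k(x-y)\le C(1+|y|)^Ck(x)$. Since it is non-increasing,
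\begin{equation}\label{e:IT}
\int_{B(T)}k(y-x)\,dy\le2I_T\ \text{ for }x\in X,\qquad\int_{B(T)}k(y-x)\,dy\ge cI_T\ \text{ for }x\in B(T).
\end{equation}
The second bound uses $|B(T)\cap(x+B(r))|\ge c|B(r)|$ for $r\le T$. We have $|K|\le Ck$ and $K\ge ck-C\id_{B(r_0)}$, so Lemma \ref{l:mass} gives
\begin{equation}\label{e:compare}
c\,k*\nu-C\le u\le C\,k*\nu .
\end{equation}

For $r\in(0,\infty]$ define the truncated potential and the \emph{contact set} by
\[ v_r(x)=\int_{|y-x|\le r}k(x-y)\,d\nu(y),\qquad\Gamma=\{x\in B(T):u(x)\le\sqrt{2\log I_T}+2\}. \]
The next lemma adapts Ugaheri's nearest-point argument; see \cite{Lan72}.

\begin{lemma}\label{l:max}
For all $r\in(0,\infty]$ we have $\sup_Xv_r\le C\sup_\Gamma v_{2r}+C$, where an empty supremum is $0$. In particular
\begin{equation}\label{e:upper}
\sup_X\,k*\nu\le C\sqrt{\log I_T}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:comp} with $\eps=1$ and $s=\sqrt{2\log I_T}+1$, we have $\nu(S_z\setminus\Gamma)\le1/I_T$. By \eqref{e:IT}, the part of $\nu$ outside $\Gamma$ contributes at most $C$ to $v_r$. Given $x$, let $x'$ be a nearest point of $\Gamma$. For $y\in\Gamma$ we have $|x'-y|\le2|x-y|$, so $k(x-y)\le Ck(x'-y)$. This proves the first claim. For the second, take $r=\infty$ and use \eqref{e:compare} on $\Gamma$.
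\end{proof}

\subsection{Proof of Theorem \ref{t:local}}
The upper bound on $u$ follows from \eqref{e:compare} and \eqref{e:upper}.

\medskip
\textbf{Localised directions.} Call $g$ \emph{localised} if it decays faster than every power of $|x|$. Such functions are dense in $H$. Indeed, by \eqref{e:lsc} we may take $\rho$ even and lower semicontinuous. Then $\Omega=\{\rho>0\}$ is open and $1/\rho$ is locally bounded on $\Omega$. So $C_c^\infty(\Omega)$ is dense in $L^2(\Omega,d\lambda/\rho)$, and $\F$ maps the Hermitian functions of this space isometrically onto $H$.

\medskip
\textbf{Repulsion at every point.} Fix $x_0\in B(T)$ and put $t=u(x_0)+1\ge1$. By \eqref{e:compare}, $k*\nu(x_0)\le Ct$. Let $\pi$ be the probability measure on $B(T)$ with density proportional to $k(y-x_0)$. For any $x$ and $y$, one of $|y-x_0|$ and $|y-x|$ is at least $|x-x_0|/2$. Hence
\[ k(y-x_0)\,k(y-x)\le Ck(x-x_0)\big(k(y-x_0)+k(y-x)\big). \]
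By \eqref{e:IT} this gives $\int k(y-x)\,d\pi(y)\le Ck(x-x_0)$. Integrating against $d\nu(x)$ yields $\int u\,d\pi\le Ct$. Since $u\ge0$ on $B(T)$, it follows that $u\le Ct$ on a set of $\pi$-measure at least $1/2$.

Fix a localised $g\in H$ with $\|g\|_H=1$ and $g(0)>0$. It exists by density, as $g(0)=\langle g,K\rangle_H$. Let $p(y)=\int|g_y|\,d\nu$. Applying Lemma \ref{l:resample}(2) to $g_y$ on the set just found, we get $\int p\,d\pi\ge ce^{-Ct^2}$. On the other hand $k*|g|\le Ck$, so
\[ \int p\,d\pi\le\frac C{I_T}\,k*\nu(x_0)\le\frac{Ct}{I_T}. \]
Thus $I_T\le Cte^{Ct^2}$. For large $T$ this gives $u(x_0)\ge c\sqrt{\log I_T}$, uniformly in $x_0$.

\medskip
\textbf{Concluding the proof.} By \eqref{e:comp} with $s=\min_{B(T)}u-1$, we now have $\sup_z\nu(S_z)\to0$. Hence $\sup_x\int|g_x|\,d\nu\to0$ for every localised $g\in H$. By Lemmas \ref{l:pressure} and \ref{l:resample}(1), under $Q=Q_{B(T)}$,
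\[ W(g_{x_T})-\E_QW(g_{x_T})\ \longrightarrow\ N(0,\|g\|_H^2)\quad\text{in law}. \]
By density and the variance bound in Lemma \ref{l:pressure}, this extends to all $g\in H$. Taking $g$ to be a linear combination of translates of $K$ gives convergence of the finite-dimensional distributions in \eqref{e:local}. Tightness is given by Lemma \ref{l:dom}. \qed

\section{The repulsion profile}\label{s:profile}

Assume the conditions of Theorem \ref{t:profile}, and write $\ell=\ell_T$. We use standard facts on regular variation from \cite[Section 1.5]{BGT87}. We may take $k$ bounded and non-increasing, so that \eqref{e:tail} holds. Also $I_T\sim cT^dk(T)$, so that $\sqrt{2\log I_T}\sim\ell$. Finally, for every $\delta>0$,
\begin{equation}\label{e:uct}
\sup_{|x|\ge\delta T}\big|K(x)/k(T)-|x/T|^{-\alpha}\big|\to0 .
\end{equation}
The function $h=CI_T^{-1}K*\id_{B(2T)}$ is at least $1$ on $B(T)$ and has $\|h\|_H^2\le CT^d/I_T$. So Lemma \ref{l:cost} with $s=\sqrt{2\log I_T}+1$ gives
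\begin{equation}\label{e:theta}
\theta_T\le C\ell^2/k(T).
\end{equation}
We write $\En_\alpha[\sigma,\sigma']=\int U^\sigma d\sigma'$ for the Riesz energy form, which is positive definite \cite{Lan72}, and $\En_\alpha[\sigma]=\En_\alpha[\sigma,\sigma]$.

\subsection{Proof of Theorem \ref{t:profile}}
Let $\sigma_T$ be the image of $\ell^{-1}k(T)\nu$ under $x\mapsto x/T$. Since $k(T)\|\nu\|\le k*\nu(0)$, \eqref{e:upper} shows that $\|\sigma_T\|\le C$.

\medskip
\textbf{The scaling limit of the pressure.} We claim that
\begin{equation}\label{e:weak}
\sigma_T\to\nu_\alpha\quad\text{weakly}.
\end{equation}
Let $\sigma$ be a subsequential limit. Given $\eps\in(0,1/4)$, apply \eqref{e:low} with $t=(1-4\eps)\ell$, $s=\eps\ell$, and a fixed $M$ for which $\tau\le\eps^2$. By \eqref{e:theta},
\[ |\{x\in B(T):u(x)\le(1-4\eps)\ell\}|\le T^{\alpha+(1-\eps)^2(d-\alpha)+o(1)}=o(T^d). \]
Let $\varphi\ge0$ be continuous and supported in $\BB(1)$. Then, uniformly in $y\in B(T)$,
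\[ \frac1{T^dk(T)}\int_X\varphi(x/T)K(x-y)\,dx-U^\varphi(y/T)\to0 . \]
This follows from \eqref{e:uct}, because the region $|x-y|\le\delta T$ contributes $O(\delta^{d-\alpha})$ in the limit. Integrate against $\ell^{-1}k(T)\,d\nu(y)$, and use the volume bound above together with $u\ge0$ on $B(T)$. This gives $\En_\alpha[\varphi,\sigma]\ge\int\varphi$. By shrinking and mollifying, $\nu_\alpha$ is a limit in energy of such densities $\varphi$ with the same mass. So $\En_\alpha[\nu_\alpha,\sigma]\ge\|\nu_\alpha\|$, provided that $\sigma$ has finite energy.

Next, summing \eqref{e:comp} over cubes gives
\[ \iint K_+(x-y)\,d\nu\,d\nu\le\int u\,d\nu+C\|\nu\|\le(\sqrt{2\log I_T}+C)\|\nu\|+CT^d/I_T, \]
where Lemma \ref{l:mass} controls $K_-$. Multiply by $k(T)/\ell^2$ and use \eqref{e:uct} away from the diagonal. This gives $\En_\alpha[\sigma]\le\|\sigma\|<\infty$. Finally, $\En_\alpha[\nu_\alpha,\sigma]=\int h_\alpha\,d\sigma\ge\|\sigma\|$ and $\En_\alpha[\nu_\alpha]=\|\nu_\alpha\|$. These four relations give $\En_\alpha[\sigma-\nu_\alpha]\le0$, proving \eqref{e:weak}.

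\medskip
\textbf{The far field.} Let $\chi(r)=\min\{1,(r-1)_+\}$, and for $\delta>0$ put
\[ u^\delta(x)=\int K(x-y)\chi\Big(\frac{|x-y|}{\delta T}\Big)d\nu(y),\qquad h^\delta(x)=\int\frac{\chi(|x-y|/\delta)}{|x-y|^\alpha}\,d\nu_\alpha(y). \]
The kernel defining $h^\delta$ is bounded and uniformly continuous. So \eqref{e:uct} and \eqref{e:weak} give $\sup_x|u^\delta(x)/\ell-h^\delta(x/T)|\to0$. By Dini's theorem, $h^\delta\uparrow h_\alpha$ uniformly on $\R^d$ as $\delta\downarrow0$.

\medskip
\textbf{The near field.} As in \eqref{e:compare}, we have $u-u^\delta\ge cv_{\delta T}-C$ and $|u-u^\delta|\le Cv_{2\delta T}$. Given $\eps>0$, choose $\delta$ with $h^\delta\ge h_\alpha-\eps$. On the contact set $\Gamma$ we have $u\le(1+o(1))\ell$ and $u^\delta\ge(1-\eps-o(1))\ell$. Hence $v_{\delta T}\le C\eps\ell$ on $\Gamma$ for large $T$. By Lemma \ref{l:max}, $v_{\delta T/2}\le C\eps\ell$ on all of $X$, and so $|u-u^{\delta/4}|\le C\eps\ell$. It follows that
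\[ \limsup_{T\to\infty}\ \sup_{x\in X}|u(x)/\ell-h_\alpha(x/T)|\le C\eps, \]
and $\eps$ is arbitrary. \qed

\subsection{Proof of Theorem \ref{t:height}}
Fix $\eps\in(0,1)$, and let $T$ be large depending on $\eps$ and $\delta$. Here $I_T\asymp T^{d-\alpha}=e^{\ell^2/2}$.

\medskip
\textbf{Reduction to the Riesz kernel.} By Theorem \ref{t:profile} and \eqref{e:comp}, $\sup_z\nu(S_z)\le T^{\alpha-d+o(1)}$. Let $\nu'$ be the restriction of $\nu$ to $\{u\le\ell+3\eps\}$. By \eqref{e:comp} with $s=\ell+2\eps$,
\[ (\nu-\nu')(S_z)\le\eps^{-1}T^{\alpha-d}e^{-\eps\ell}, \]
so $K*(\nu-\nu')\to0$ uniformly by \eqref{e:IT}. Convolve $\gamma T^{-\alpha}\nu'$ with the uniform probability measure on $\BB(1)$, and let $\sigma$ be the image of the result under $x\mapsto x/T$. Then $\|\sigma\|\le C\ell$, $\sigma$ is supported in $\BB(1+1/T)$, and $V=U^\sigma$ is continuous. Uniformly over $x\in X$ and $y\in\R^d$ with $|Ty-x|\le\sqrt d$,
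\begin{equation}\label{e:V}
V(y)=u(x)+o(1).
\end{equation}
Indeed, the mass of $\nu'$ within distance $\sqrt T$ of $x$ contributes at most $T^{(\alpha-d)/2+o(1)}$ to either side. For the remaining mass the two kernels agree up to a factor $1+o(1/\ell)$, and its potential is $O(\ell)$ by \eqref{e:upper}. In particular
\begin{equation}\label{e:Vup}
V\le\ell+4\eps\quad\text{on }\supp\sigma .
\end{equation}

\medskip
\textbf{A lower bound.} We show that
\begin{equation}\label{e:Vlow}
V\ge\ell-6\eps\quad\text{on }\BB(a),\qquad a=1-\ell^{-2}.
\end{equation}
Since $\tau\le M^{1-p}\int\rho^p$, we can take $M$ to be a power of $\ell$ with $\tau\le\eps^2/\ell^2$. Apply \eqref{e:low} with $t=\ell-4\eps$ and $s=\eps$. As $\P[f(0)>\ell-\eps]\ge c\ell^{-1}T^{\alpha-d}e^{\eps\ell}$, \eqref{e:theta} shows that $u>\ell-4\eps$ on $B(T)$ outside a set of volume $\ell^Ce^{-\eps\ell}T^d$. By \eqref{e:V}, $V\ge\ell-5\eps$ on $\BB(1-\sqrt d/T)$ outside a set $E$ of Lebesgue measure at most $\ell^Ce^{-\eps\ell}$.

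Let $\eta$ be the probability density on $\R^d$ proportional to $(1+|y|^2)^{-d+\alpha/2}$. Its potential is
\[ U^\eta(x)=(1+|x|^2)^{-\alpha/2}\le|x|^{-\alpha}. \]
Up to a constant factor, this identity is the Euler--Lagrange equation for the Hardy--Littlewood--Sobolev optimiser \cite{Lie83}. The inversion $y\mapsto y/|y|^2$ shows that $U^\eta(0)=\int\eta=1$, which fixes the constant. By scaling and Fubini's theorem,
\[ V(x)\ge\int V(x+ry)\,\eta(y)\,dy\qquad\text{for all }x\in\R^d,\ r>0. \]
Take $x\in\BB(a)$ and $r=\ell^{-2-2/(d-\alpha)}$. The $\eta$-measure of those $y$ with $x+ry\notin\BB(1-\sqrt d/T)$ is $O((r\ell^2)^{d-\alpha})=O(\ell^{-2})$. The $\eta$-measure of those with $x+ry\in E$ is $O(r^{-d}|E|)=o(1/\ell)$. Since $V\ge0$, \eqref{e:Vlow} follows.

\medskip
\textbf{The case $\alpha\ge d-2$.} Now $V$ is subharmonic off $\supp\sigma$ and vanishes at infinity. So \eqref{e:Vup} holds everywhere by the maximum principle. As $h_\alpha=1$ on $\BB(1)$, the theorem follows from \eqref{e:V} and \eqref{e:Vlow}.

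\medskip
\textbf{The case $\alpha<d-2$.} There is no maximum principle, and we use instead that $\sigma$ concentrates near the sphere. Since $\alpha+1<d-1$, a measure with bounded density on a sphere has a Lipschitz potential. The function $h_\alpha$ is radial and strictly superharmonic in the open ball, so $h_\alpha(y)-1\ge c(1-|y|)$ there.

Let $\nu^a$ be the equilibrium measure of $\BB(a)$, with potential $\bar h=h_\alpha(\cdot/a)$. The inequality $\En_\alpha[\sigma-\ell\nu^a]\ge0$ reads
\[ \int(\bar h-1)\,d\sigma+\int(V-\ell)\,d\nu^a\le\frac1\ell\int(V-\ell)\,d\sigma, \]
and the right side is at most $C\eps$ by \eqref{e:Vup}. On $\supp\sigma$ we have $\bar h(y)-1\ge c\big||y|-a\big|-C\ell^{-2}$. On $\supp\nu^a$ we have $V-\ell\ge-6\eps$. Therefore
\begin{equation}\label{e:layer}
\int\big||y|-a\big|\,d\sigma(y)\le C\eps,\qquad\int|V-\ell|\,d\nu^a\le C\eps .
\end{equation}
Also $\supp\sigma\subset\{|y|\ge1-\delta/2\}$, by Theorem \ref{t:profile} and the definition of $\nu'$.

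Fix $x\in\BB(1-\delta)$. There is a measure $\beta$ with
\begin{equation}\label{e:sweep}
0\le\beta\le C_\delta\nu^a,\qquad U^\beta(y)=|x-y|^{-\alpha}\ \text{ for }|y|=a .
\end{equation}
To construct it, rescale to $a=1$. Let $\phi$ be a M\"obius automorphism of the ball with $\phi(0)=x$. Its conformal factor $j$ lies between $1/C_\delta$ and $C_\delta$ on $\BB(1)$, and $|\phi(y)-\phi(y')|^2=j(y)j(y')|y-y'|^2$. Let $\beta$ be the image of $(j/j(0))^{\alpha/2}\nu_\alpha$ under $\phi$. For $|y|=1$,
\[ U^\beta(\phi(y))=(j(0)j(y))^{-\alpha/2}h_\alpha(y)=|x-\phi(y)|^{-\alpha}, \]
which gives \eqref{e:sweep}.

The function $y\mapsto|x-y|^{-\alpha}-U^\beta(y)$ is $C_\delta$-Lipschitz on $\{|y|\ge1-\delta/2\}$ and vanishes on $\{|y|=a\}$. Using the two bounds of \eqref{e:layer} in turn,
\[ V(x)=\int U^\beta d\sigma+O_\delta(\eps)=\int V\,d\beta+O_\delta(\eps)=\ell\|\beta\|+O_\delta(\eps). \]
Finally $\|\beta\|=\int\bar h\,d\beta=\int U^\beta d\nu^a=\bar h(x)=h_\alpha(x)+O(\ell^{-2})$. With \eqref{e:V}, this proves the theorem. \qed

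\section{The neutral regime}\label{s:neutral}

Assume \eqref{e:int}, and put $\kappa(v)=\sup_{x\in S_v,y\in S_0}|K(x-y)|$, which is summable. By Lemma \ref{l:mass}, the functions $u_D=K*\nu_D$ are uniformly bounded and equicontinuous. This proves Theorem \ref{t:neutral}(1). With Lemma \ref{l:dom}, it also shows that the laws $Q_D$ form a tight family. Note that $f(y+\cdot)$ has law $Q_{D-y}$ under $Q_D$.

\subsection{Comparing two domains}

\begin{proposition}\label{p:compare}
There is a function $\eps(R)$, tending to $0$ as $R\to\infty$, such that for all compact $D,D'\supset B(6R)$,
\[ \frac1{|B(R)|}\int_{B(R)}\dist(Q_{D-y},Q_{D'-y})\,dy\le\eps(R). \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:neutral}(2) given Proposition \ref{p:compare}]
Let $Q^+$ be a subsequential limit, as $T'\to\infty$, of the average of $Q_{B(T')-z}$ over $z\in B(T'/2)$. It is stationary and supported on non-negative functions. Apply the proposition with $D'=B(T')-z$, average over $z$ using the convexity of $\dist$, and pass to the limit. This gives the same bound with $Q^+$ in place of $Q_{D'-y}$. Now take $D=B(T)-x$, average over $x\in B(T-6R)$, and let $T\to\infty$ and then $R\to\infty$. We obtain
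\[ \frac1{|B(T)|}\int_{B(T)}\dist(Q_{B(T)-y},Q^+)\,dy\to0, \]
which by tightness gives convergence at typical points.

For ergodicity, let $F$ be a bounded smooth Lipschitz function of finitely many values of the field. Let $F_R$ be the average of its translates over $B(R)$. The gradient of $F_R$ in $H$ has squared norm at most $C_FR^{-d}\int|K|$. By the Brascamp--Lieb inequality this bounds the variance of $F_R$ under every $Q_D$. We have just shown that $Q^+$ is a limit of such laws, so the bound holds under $Q^+$. Thus the ergodic averages of a dense class of functions converge to constants, and $Q^+$ is ergodic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:compare}]
By approximation, it suffices to prove the bound uniformly over finite sets $D,D'$ that agree on $B(6R)$. Let $V=D\cup D'$. The covariance matrix $K_V$ of $f|_V$ is invertible, because $\mu$ has a density.

\medskip
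\textbf{The coupling.} Give $\R^V$ the inner product defined by $K_V^{-1}$. Then $K_x$ is an inner normal of the half-space $\{a:a(x)\ge0\}$. Let $(\mathsf B_t)_{t\in\R}$ be a Brownian motion with covariance $K_V$. The Ornstein--Uhlenbeck process with normal reflection in $\{a\ge0\text{ on }D\}$ solves
\[ df_t=-f_t\,dt+\sqrt2\,d\mathsf B_t+K_V\,d\Lambda_t . \]
Here each $\Lambda_t(x)$ is continuous and non-decreasing, and it increases only when $x\in D$ and $f_t(x)=0$. This equation has a unique strong solution \cite{Tan79}, and its invariant law is that of $f|_V$ under $Q_D$. Two solutions with the same noise approach each other exponentially fast. Starting from time $-\infty$, we thus obtain jointly stationary solutions $f_t,f'_t,f^0_t$ for the sets $D,D',\emptyset$.

Put $\sigma_t=K_V^{-1}(f_t-f^0_t)$, viewed as a measure on $V$. It satisfies $d\sigma_t=-\sigma_t\,dt+d\Lambda_t$, so $\sigma_t\ge0$ by stationarity. Also $\E\sigma_t=\nu_D$. Define $\sigma'_t$ likewise. All moments of $\sigma_t$ are finite, and hence so are those of the increments of $\Lambda$. Extend $f^0_0$ to a copy of $f$ on $X$, independently of the rest given $f^0_0$. By Gaussian regression, $f^0_0+K*\sigma_0$ and $f^0_0+K*\sigma_0'$ have laws $Q_D$ and $Q_{D'}$. Their difference is $K*\zeta_0$, where $\zeta_t=\sigma_t-\sigma'_t$.

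\medskip
\textbf{A second moment bound.} The kernel $g=K^\flat$ from the proof of Lemma \ref{l:mass} is in $H$, localised, non-negative, and positive on $S_0^*$. The variable
\[ \int g_z\,d\sigma_0=\langle g_z,K_V^{-1}f_0\rangle-\langle g_z,K_V^{-1}f_0^0\rangle \]
has mean $\int g_z\,d\nu_D\le C$. By Lemma \ref{l:pressure}, each term on the right has variance at most $\langle g_z,K_V^{-1}g_z\rangle\le\|g\|_H^2$. The same holds for $\sigma_0'$. So $\bar\sigma_t=\sigma_t+\sigma'_t$ satisfies
\begin{equation}\label{e:second}
\E[\bar\sigma_0(S_z)^2]\le C\qquad\text{for all }z .
\end{equation}

\medskip
\textbf{The energy estimate.} Let $w$ be the cut-off at scale $L=3R$ centred at the origin. The process $\En[w\zeta_t]$ is stationary, continuous and of finite variation. Its mean increment over $[0,1]$ vanishes, which gives
\[ \E\,\En[w\zeta_0]=\E\int_0^1\sum_{x,y}w(x)w(y)K(x-y)\,\zeta_t(y)\,d(\Lambda_t-\Lambda'_t)(x). \]
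If we replace $w(y)$ by $w(x)$, the integrand becomes $\sum_xw(x)^2(f_t-f'_t)(x)\,d(\Lambda_t-\Lambda'_t)(x)$. This is non-positive: where $w(x)>0$ both fields are non-negative, and each local time grows only when its own field vanishes. Hence, with $\bar\Lambda=\Lambda+\Lambda'$,
\[ \E\,\En[w\zeta_0]\le\sum_{x,y}|w(x)-w(y)|\,|K(x-y)|\ \E\int_0^1\bar\sigma_t(y)\,d\bar\Lambda_t(x). \]
Stationarity of the product $\bar\sigma_t(x)\bar\sigma_t(y)$ gives
\[ \E\int_0^1\big(\bar\sigma_t(y)\,d\bar\Lambda_t(x)+\bar\sigma_t(x)\,d\bar\Lambda_t(y)\big)=2\,\E[\bar\sigma_0(x)\bar\sigma_0(y)]. \]
Group the points into cubes, and use \eqref{e:second} and \eqref{e:comm} with a constant sequence $n$. We obtain $\E\,\En[w\zeta_0]\le C\omega(L)L^d$.

\medskip
\textbf{Concluding the proof.} By Plancherel's theorem,
\[ \E\int_X|K*(w\zeta_0)|^2dx\le\|\rho\|_\infty\,\E\,\En[w\zeta_0]\le C\omega(3R)R^d . \]
For $x\in B(2R)$, \eqref{e:second} gives $\E|K*((1-w)\zeta_0)(x)|\le C\sum_{|v|\ge R-\sqrt d}\kappa(v)$. So the average of $\E|K*\zeta_0|$ over $B(2R)$ tends to $0$, uniformly in $D$ and $D'$. The proposition follows from the definition of $\dist$.
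\end{proof}

\subsection{Proof of Theorem \ref{t:neutral}(3)}
Let $D,D'\subset\Z^d$ be finite and $V=D\cup D'$. This time we reflect in the Euclidean metric:
\[ df_t=-K_V^{-1}f_t\,dt+\sqrt2\,d\mathsf B_t+d\Lambda_t, \]
where $\mathsf B$ is a standard Brownian motion. As before, there are jointly stationary solutions $f_t,f'_t$ for $D,D'$ with the same noise. Let $Z_t=f_t-f'_t$ and $\zeta_t=K_V^{-1}Z_t$, and extend $\zeta_t$ by zero off $V$. For $x\in D\cap D'$ the reflection terms can only decrease $Z_t(x)^2$. So stationarity gives
\begin{equation}\label{e:sign}
\E[\zeta_0(x)\,(K*\zeta_0)(x)]\le0,\qquad x\in D\cap D'.
\end{equation}
The variable $(K_V^{-1}f_0)(x)$ has mean $\nu_D(x)\le C$ and variance at most $K_V^{-1}(x,x)\le1/\min\rho$. Hence $\E[\zeta_0(x)^2]\le C$ for all $x$.

Now let $D$ and $D'$ run through two sequences that eventually contain every finite set. Pass to any subsequence along which $n_x=\lim\E[\zeta_0(x)^2]^{1/2}$ exists for all $x$. We have $\En[w\zeta_0]\ge(\min\rho)\sum_xw(x)^2\zeta_0(x)^2$. Combining this with \eqref{e:ims}, \eqref{e:sign}, dominated convergence and \eqref{e:comm} gives
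\[ (\min\rho)\sum_xw(x)^2n_x^2\le\omega(L)N_L(n) \]
for every cut-off at scale $L$. Taking the supremum over cut-offs, with $L$ large, forces $n=0$. Thus $Z_0(x)=K*\zeta_0(x)\to0$ in $L^2$ for every $x$, and $\dist(Q_D,Q_{D'})\to0$. Apply this to $D=B(T)-x_T$ and $D'=B(T)-x'_T$, where $x'_T\in B(T/2)$ are typical points. \qed

\section{Pinning at the centre}\label{s:counter}

Here $X=\Z^d$, and we no longer normalise the variance. The Green function $K_0=\F[\rho_0]$ is positive and asymptotic to $c|x|^{2-d}$, and $\rho_0\ge1/2$. As $d\to\infty$, $\rho_0\to1$ in measure by the law of large numbers. By Jensen's inequality $\int\rho_0^3$ is non-increasing in $d$, and it is finite for $d=7$. So we may assume that $d\ge490$ and $\|\rho_0-1\|_{L^2}\le1/100$.

Fix a closed ball $O\subset\T^d$ about the origin, of measure at most $1/40$. Let $\mathcal B$ be the set of smooth even functions $b$ on $\T^d$ that vanish on $O$ and have $\|b\|_\infty<1/100$. Write $u_T^b$ for the conditional mean of the field with density $\rho_0+b$. For fixed $T$, $u_T^b(0)$ depends continuously on finitely many Fourier coefficients of $b$.

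\begin{proposition}\label{p:perturb}
For every $b\in\mathcal B$ and all sufficiently large $T$, there is $b'\in\mathcal B$ with $\|b'-b\|_\infty\le1/T$ and $u_T^{b'}(0)<31/T$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:counter} given Proposition \ref{p:perturb}]
Start from $b_0=0$ and apply the proposition repeatedly, obtaining $b_n$ and $T_n$. By continuity we can choose each $T_n$ so large that $u_{T_j}^{b_n}(0)<31/T_j$ for all $j\le n$, and so that $\sum_n1/T_n$ is as small as we like. The uniform limit $b$ satisfies $u^b_{T_j}(0)\le31/T_j$ for every $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:perturb}]
Let $\rho=\rho_0+b$ and $K=K_0+\F[b]$, and let $\nu$ be the pressure for $D=B(T)$. Since $\F[b]$ decays rapidly, Theorem \ref{t:profile} applies with $\alpha=d-2$ and $m\le1.02$. By that theorem, \eqref{e:comp}, \eqref{e:upper} and \eqref{e:weak},
\begin{equation}\label{e:base}
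\|\nu\|_\infty\to0,\qquad K_0*\nu(0)\le C\sqrt{\log T},\qquad T^{2-d}\|\nu\|_1\to\infty .
\end{equation}
Moreover $u_T^2\le(4m+o(1))\log T$ on $D$. For $y\in D$, the unit vector $g\in H$ proportional to $\id_{\{y\}}$ has $g(y)^2=(\int\rho^{-1})^{-1}\ge2/5$. Lemma \ref{l:resample}(2), applied to $f/\sqrt m$, therefore gives
\begin{equation}\label{e:nulow}
\nu(y)\ge T^{-5m-o(1)}\ge T^{-6},\qquad y\in D .
\end{equation}

\medskip
\textbf{The Fourier transform of the pressure is large.} By symmetry $\hat\nu=\F[\nu]$ is real and even. We claim that
\[ \Sigma=\{\lambda\in\T^d\setminus O:|\hat\nu(\lambda)|\ge T^{2d/5}\}\quad\text{has measure at least }1/10 . \]
Let $\vartheta$ be uniform on the unit sphere, and let $Y$ be an independent standard Cauchy variable. Since $Y\vartheta$ has a density, the law of $rY\vartheta$ modulo $\Z^d$ tends to the uniform law in total variation as $r\to\infty$. Fix $r$ for which the distance is at most $1/56$.

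For each $\vartheta$, the function $F(z)=\sum_x\nu(x)e^{2\pi iz(T-\langle x,\vartheta\rangle)}$ is analytic and bounded by $T^d$ in the upper half-plane. On the real line $|F(t)|=|\hat\nu(t\vartheta)|$. The cap $\{x\in D:\langle x,\vartheta\rangle\ge T-3\sqrt d\}$ contains at least $cT^{(d-1)/2}$ lattice points. So \eqref{e:nulow} gives $F(ir)\ge T^{d/2-7}$. Since $\log|F|$ is subharmonic and bounded above,
\[ (d/2-7)\log T\le\E\log|\hat\nu(rY\vartheta)|\le\big(qd+(1-q)\tfrac{2d}5\big)\log T, \]
where $q=\P[|\hat\nu(rY\vartheta)|\ge T^{2d/5}]$. As $d\ge490$, we get $q\ge1/7$. Hence $|\Sigma|\ge\frac17-\frac1{56}-\frac1{40}=\frac1{10}$.

\medskip
\textbf{The perturbation.} Let $\psi=-T\id_\Sigma/\hat\nu$ and $J=\F[\psi]$. Then
\[ \|\psi\|_\infty\le\eps:=T^{1-2d/5},\qquad J*\nu=-T\F[\id_\Sigma]. \]
For $t\in[0,1]$ let $\nu_t$ be the pressure on $D$ for the density $\rho+t\psi\ge2/5$. Write $\nu'$ and $u'$ for the pressure and the mean at $t=1$. We claim that
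\begin{equation}\label{e:stable}
\|\nu'-\nu\|_2\le C\eps T^{d/2}=CT^{1+d/10}.
\end{equation}
View $J$ and $K^t=K+tJ$ as matrices indexed by $D$. Their operator norms satisfy $\|J\|\le\eps$ and $\|(K^t)^{-1}\|\le5/2$. Under the conditioned law with parameter $t$, the vector $v=(K^t)^{-1}f$ has mean $\nu_t$. Differentiating the density gives
\[ \tfrac d{dt}\nu_t=-(K^t)^{-1}J\nu_t+\tfrac12\Cov\big(v,\langle v,Jv\rangle\big). \]
By the last part of Lemma \ref{l:comp}, $\frac25\|\nu_t\|_2^2\le\langle\nu_t,K^t\nu_t\rangle\le|D|$. The Brascamp--Lieb inequality gives $\Var\langle a,v\rangle\le\frac52\|a\|_2^2$ for $a\in\R^D$, and hence $\E\|v\|_2^2\le5|D|$. It also gives $\Var\langle v,Jv\rangle\le10\eps^2\E\|v\|_2^2$. By the Cauchy--Schwarz inequality $\|\frac d{dt}\nu_t\|_2\le C\eps|D|^{1/2}$, which proves \eqref{e:stable}.

We can now write
\begin{equation}\label{e:uprime}
u'=K*\nu'-\Phi,\qquad\Phi=T\F[\id_\Sigma]-J*(\nu'-\nu).
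\end{equation}
Since $\|J*(\nu'-\nu)\|_2\le C\eps^2T^{d/2}\to0$, we have $\Phi(0)\ge T/10-o(1)$ and $\|\Phi\|_2\le T+o(1)$. The perturbation thus pushes the centre down by order $T$. It remains to show that the wall must push back at the centre itself.

\medskip
\textbf{The reaction of the wall.} Split $\nu'=\nu^++\nu^-$, where $\nu^+$ is the restriction of $\nu'$ to $\{\nu'\ge1\}$. As $\nu\le1/2$, we have $\|\nu^+\|_1\le2\|\nu'-\nu\|_1$. By \eqref{e:stable}, $\|\nu'-\nu\|_1\le CT^{1+3d/5}=o(T^{d-2})$. So $T^{2-d}\|\nu^-\|_1\to\infty$ by \eqref{e:base}, and on $D$,
\[ K*\nu^-\ge cT^{2-d}\|\nu^-\|_1-\|\F[b]\|_1\ge1 . \]
On the support of $\nu^+$ we have $u'\le1$ by Lemma \ref{l:comp}, so $K*\nu^+\le\Phi$ there by \eqref{e:uprime}. Pairing with $\nu^+$ gives $\frac25\|\nu^+\|_2^2\le\|\nu^+\|_2\|\Phi\|_2$. Since $\|K-\id_{\{0\}}\|_2=\|\rho-1\|_{L^2}\le1/50$, it follows that
\[ K*\nu^+(0)\le\nu^+(0)+\tfrac1{50}\|\nu^+\|_2\le\nu^+(0)+T/20+o(1). \]
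To bound $K*\nu^-(0)$, use $\nu^-\le1$ on $B(T^{1/3})$ and $\nu^-\le\nu+|\nu'-\nu|$ elsewhere. By \eqref{e:base} and \eqref{e:stable},
\[ K*\nu^-(0)\le\|\F[b]\|_1+CT^{2/3}+C\sqrt{\log T}+CT^{2/3-d/6}\,T^{1+d/10}=o(T). \]

\medskip
\textbf{Concluding the proof.} Since $u'(0)\ge0$, \eqref{e:uprime} and the last two displays give
\[ \nu'(0)\ge T/10-T/20-o(T)\ge T/30 . \]
So $u'(0)\le30/T$ by Lemma \ref{l:comp}. Finally, approximate $\psi$ in $L^1$ by a smooth even function $\psi'$ that vanishes on $O$ and has $\|\psi'\|_\infty\le\eps$. If the approximation is close enough, $b'=b+\psi'$ has the required properties.
\end{proof}

\end{document}
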